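\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\card}[1]{\lvert{#1}\rvert}
\newcommand{\cl}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Reconstructibility of Post classes]{A short proof of the reconstructibility dichotomy for Post classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Couceiro, Lehtonen and Sch\"olzel that determines which clones of Boolean functions are reconstructible from identification minors.
All the necessary counterexamples are obtained from one pair of intersecting set systems, and all the reconstructible cases are settled by one functional equation and a count of essential arguments.
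Post's description of the clones is the only result quoted.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

How much of a finite structure can be recovered from the isomorphism types of its parts?
For graphs and their vertex-deleted subgraphs, this is the well-known problem of Kelly~\cite{Kelly} and Ulam~\cite{Ulam}.
For hypergraphs, Kocay~\cite{Kocay} showed that recovery may fail on arbitrarily large vertex sets.
Lehtonen~\cite{LehtonenSymmetric} raised the question for functions of several arguments, where a part is formed by identifying two arguments.

Couceiro, Lehtonen and Sch\"olzel~\cite[Theorem~5.4]{CLS} answered it for every clone of Boolean functions.
Conjunctions, disjunctions and affine functions of arity at least $4$ are reconstructible.
A clone that is not confined to one of these three classes contains nonequivalent functions of arbitrarily high arity whose corresponding identification minors are all equivalent.
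The precise statement is Theorem~\ref{thm:main} below.

The negative half is proved in~\cite{CLS} with three families of Sperner systems.
Most of the effort goes into the self-dual family, where one set has to be selected from each complementary pair in the middle layer of a Boolean lattice.
The selection is governed by signatures of circular words and is verified by a long case analysis.
The positive half relies on a theorem of Willard~\cite{Willard}, on the reconstructibility of totally symmetric functions~\cite{LehtonenSymmetric} and of affine functions~\cite{LehtonenLinear}, and on a separate study of arity $4$.
The sequel~\cite{CLSset} sharpens the positive half with similar tools and quotes the negative half.

We give a direct proof of both halves.
For the negative half, we pass to an odd number of arguments.
The majority function is then self-dual, and it stays monotone and self-dual when its values are reversed on an intersecting family of maximal false sets and on their complements.
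So no selection has to be made.
The same family also serves for the separating functions, and a single verification covers all the clones.
For the positive half, we note that membership in each of the three classes can be tested on partitions of the arguments into three parts.
With at least four arguments, every such test is visible in some identification minor.

Several ingredients are borrowed.
The even and odd transversals of Section~\ref{sec:negative} are the systems $\cl{F}^m_i$ of~\cite{CLS}; they resemble the parity gadgets of Cai, F\"urer and Immerman~\cite{CFI}.
Up to relabelling, our sets $T_p$ are the rotations of the block $A_m$ of~\cite{CLS} when $m = 2k+1$, and the complements of the blocks $G^m_p$ when $k = 1$.
Counting occurrences to exclude an isomorphism, and using a transposition once a block has disappeared from a minor, are also ideas of~\cite{CLS}.
Exchanging a set with its complement in a self-dual monotone function is a standard operation; see Bioch and Ibaraki~\cite{BI}.
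Descriptions of classes by functional equations are studied in~\cite{EFHH}, and pigeonhole arguments for recognizing a class appear in~\cite{LehtonenSymmetric,CLS}.
Our contribution is the shorter route from these ingredients to the theorem.

Section~\ref{sec:preliminaries} fixes the terminology.
Sections~\ref{sec:negative} and~\ref{sec:positive} contain the negative and the positive results, and Section~\ref{sec:classification} combines them.
Section~\ref{sec:further}, which is not needed for the theorem, recovers nonreconstructible Sperner systems of every size at least $6$.


\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Functions and identification minors}

We identify a tuple of $0$'s and $1$'s with the set of positions of its $1$'s.
A \emph{Boolean function} of arity $n$ is thus a map $f \colon \cl{P}(N) \to \{0,1\}$, where $N$ is a set of $n$ \emph{arguments}.
A set $S \subseteq N$ is \emph{true} or \emph{false} according as $f(S) = 1$ or $f(S) = 0$.
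An argument $u$ is \emph{essential} if $f(S \cup \{u\}) \neq f(S)$ for some $S$.
Functions $f$ and $g$ of the same arity are \emph{equivalent,} written $f \equiv g$, if some bijection $\sigma$ between their sets of arguments satisfies $f(S) = g(\sigma(S))$ for all $S$.

A \emph{pair} is a two-element subset $I$ of $N$, and $S$ \emph{splits} $I$ if $\card{S \cap I} = 1$.
The \emph{identification minor} $f_I$ is the restriction of $f$ to the sets that do not split $I$.
It is regarded as a function of arity $n - 1$, with $I$ counted as a single argument.
A permutation of $N$ that preserves $I$ induces a permutation of these $n - 1$ arguments, whence the following.

\begin{fact}
\label{fact:minor}
Let $\tau$ be a permutation of $N$ with $\tau(I) = I$.
If $f(S) = g(\tau(S))$ for every $S$ that does not split $I$, then $f_I \equiv g_I$.
\end{fact}

The \emph{dual} of $f$ is given by $f^{\mathrm{d}}(S) := 1 - f(N \setminus S)$.
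Taking duals commutes with permuting and with identifying arguments.

\subsection{The reconstruction problem}

The \emph{cards} of $f$ are the equivalence classes of the minors $f_I$.
The \emph{deck} of $f$ is the multiset of its cards, one for each pair $I$.
Functions $f$ and $g$ on the same arguments are \emph{hypomorphic} if their decks are equal, and \emph{strongly hypomorphic} if $f_I \equiv g_I$ for all pairs $I$.

A class $\cl{C}$ is \emph{reconstructible} if $f \equiv g$ whenever $f \in \cl{C}$ and $g$ is hypomorphic to $f$.
It is \emph{weakly reconstructible} if this holds under the additional assumption $g \in \cl{C}$.
We write $\cl{C}^{(\geq n)}$ for the class of members of $\cl{C}$ of arity at least $n$.

\subsection{Clones}

A \emph{clone,} or \emph{Post class,} is a composition-closed class of Boolean functions containing the projections.
Six clones will occur:
\begin{itemize}
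\item $V$ consists of the constants and the disjunctions of arguments, and $\Lambda$ consists of their duals;
\item $L$ consists of the affine functions over the two-element field;
\item $SM$ consists of the monotone functions satisfying $f = f^{\mathrm{d}}$;
\item $M_c W_\infty$ consists of the nonconstant monotone functions for which some argument lies in no false set, and $M_c U_\infty$ consists of their duals.
\end{itemize}
As in~\cite{CLS}, we use the following standard consequence of the description of all clones.

\begin{theorem}[{Post~\cite{Post}}]
\label{thm:Post}
A clone of Boolean functions that is contained in none of $\Lambda$, $V$, $L$ contains at least one of $SM$, $M_c U_\infty$, $M_c W_\infty$.
\end{theorem}


\section{Nonreconstructible functions}
\label{sec:negative}

\subsection{The building blocks $\cl{A}_0$ and $\cl{A}_1$}

Fix integers $k \geq 1$ and $m > 2k$, and read indices modulo $m$.
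Let
\[
X := \{x_1, \dots, x_m\}, \qquad Y := \{y_1, \dots, y_m\}, \qquad N := X \cup Y \cup \{z\},
\]
where all $2m + 1$ elements are distinct.
The pairs $C_i := \{x_i, y_i\}$ are called \emph{columns,} and $\tau_i$ denotes the transposition of $x_i$ and $y_i$.
A \emph{transversal} is a set $S \subseteq X \cup Y$ that splits every column.
Its \emph{parity} is $\card{S \cap X} \bmod 2$.

\begin{definition}
For $c \in \{0,1\}$, let $\cl{A}_c$ be the set system whose \emph{blocks} are the transversals of parity $c$ and the $m$ sets
\[
T_p := \{x_p\} \cup C_{p+1} \cup \dots \cup C_{p+k} \qquad (1 \leq p \leq m).
\]
\end{definition}

The only column split by $T_p$ is $C_p$.
Hence the sets $T_p$ are distinct, none of them is a transversal, and $\tau_p$ fixes $T_q$ for all $q \neq p$.
Since $\tau_p$ reverses the parity of every transversal, we have
\begin{equation}
\label{eq:swap}
\tau_p(\cl{A}_0 \setminus \{T_p\}) = \cl{A}_1 \setminus \{T_p\}.
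\end{equation}

\begin{lemma}
\label{lem:noniso}
No permutation of $N$ maps $\cl{A}_0$ onto $\cl{A}_1$.
\end{lemma}

\begin{proof}
In both systems, each $x_i$ lies in $2^{m-2} + k + 1$ blocks, each $y_i$ lies in $2^{m-2} + k$ blocks, and $z$ lies in none.
Such a permutation would therefore map $X$ onto itself.
But $X$ is a transversal, so it is a block of exactly one of the two systems.
\end{proof}

\begin{lemma}
\label{lem:hypo}
For every pair $I \subseteq N$, there is $\tau \in \{\mathrm{id}, \tau_1, \dots, \tau_m\}$ such that $\tau(I) = I$ and, for all $S$ that do not split $I$,
\[
S \in \cl{A}_0 \iff \tau(S) \in \cl{A}_1.
\]
\end{lemma}

\begin{proof}
If $I$ is a column, then every transversal splits $I$, and we take $\tau := \mathrm{id}$.

Otherwise we can write $I = \{u, v\}$, where $u \in C_i$ and either $v = z$ or $v \in C_{i+j}$ with $1 \leq j \leq m/2$.
Put $p := i - k$.
Then $u \in C_{p+k} \subseteq T_p$.
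On the other hand, $v \notin T_p \cup C_p$, because either $v = z$ or $v \in C_{p+k+j}$ with $k < k + j < m$.
Thus $T_p$ splits $I$, and $\tau := \tau_p$ fixes $u$ and $v$.
If $S$ does not split $I$, then neither $S$ nor $\tau(S)$ equals $T_p$, and~\eqref{eq:swap} applies.
\end{proof}

\begin{example}
Let $k = 1$ and $m = 3$. Writing sets as words, we have
\begin{align*}
\cl{A}_0 &= \{y_1y_2y_3,\ y_1x_2x_3,\ x_1y_2x_3,\ x_1x_2y_3,\ \ x_1x_2y_2,\ x_2x_3y_3,\ x_3x_1y_1\}, \\
\cl{A}_1 &= \{x_1x_2x_3,\ x_1y_2y_3,\ y_1x_2y_3,\ y_1y_2x_3,\ \ x_1x_2y_2,\ x_2x_3y_3,\ x_3x_1y_1\}.
\end{align*}
The blocks that do not split $\{x_2, z\}$ are $y_1y_2y_3$, $x_1y_2x_3$, $x_3x_1y_1$ in $\cl{A}_0$, and their images $x_1y_2y_3$, $y_1y_2x_3$, $x_3x_1y_1$ under $\tau_1$ in $\cl{A}_1$.
\end{example}

\subsection{Construction for self-dual and separating functions}

For the rest of this section, let $m = 2k + 1$.
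Every block is then an $m$-element subset of the $2m$-element set $X \cup Y$.

\begin{lemma}
\label{lem:intersecting}
Any two blocks of $\cl{A}_c$ intersect.
\end{lemma}

\begin{proof}
Two disjoint blocks would be complementary in $X \cup Y$.
As $m$ is odd, the complement of a transversal is a transversal of the other parity, so neither block could be a transversal.
But any $T_p$ and $T_q$ intersect, since each contains $k + 1$ of the $2k + 1$ elements of $X$.
\end{proof}

\begin{definition}
For $c \in \{0,1\}$, define $s_c, w_c \colon \cl{P}(N) \to \{0,1\}$ by
\begin{align*}
s_c(S) = 1 &\iff S \in \cl{A}_c, \text{ or } \card{S} > m \text{ and } N \setminus S \notin \cl{A}_c, \\
w_c(S) = 0 &\iff S \in \cl{A}_c, \text{ or } \card{S} < m \text{ and } z \notin S.
\end{align*}
\end{definition}

Thus $s_c$ is the majority function on $N$ with its values reversed on the blocks of $\cl{A}_c$ and on their complements in $N$.

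\begin{proposition}
\label{prop:membership}
We have $s_c \in SM$ and $w_c \in M_c W_\infty$.
\end{proposition}

\begin{proof}
The majority function on $2m + 1$ arguments is self-dual, and reversing values on complementary pairs of sets preserves self-duality.
Suppose that $R \subsetneq S$, $s_c(R) = 1$ and $s_c(S) = 0$.
Then $\card{S} > \card{R} \geq m$, so $N \setminus S \in \cl{A}_c$.
Hence $\card{S} = m + 1$ and $\card{R} = m$, which forces $R \in \cl{A}_c$.
Now $R$ and $N \setminus S$ are disjoint blocks, contrary to Lemma~\ref{lem:intersecting}.
So $s_c$ is monotone.

A false set of $w_c$ avoids $z$ and has at most $m$ elements, so all its proper subsets are false.
Moreover, $\emptyset$ is false and $N$ is true.
Hence $w_c \in M_c W_\infty$.
\end{proof}

\begin{proposition}
\label{prop:negative}
The functions $s_0$ and $s_1$ are nonequivalent and strongly hypomorphic, and so are $w_0$ and $w_1$.
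\end{proposition}

\begin{proof}
The blocks of $\cl{A}_c$ are exactly the $m$-element true sets of $s_c$, and also exactly the $m$-element false sets of $w_c$.
Lemma~\ref{lem:noniso} therefore gives $s_0 \not\equiv s_1$ and $w_0 \not\equiv w_1$.

Given a pair $I$, take $\tau$ from Lemma~\ref{lem:hypo}.
If $S$ does not split $I$, then neither does $N \setminus S$, so the lemma applies to both sets.
Since $\tau$ fixes $z$ and preserves cardinalities and complements, we get $s_0(S) = s_1(\tau(S))$ and $w_0(S) = w_1(\tau(S))$.
Now apply Fact~\ref{fact:minor}.
\end{proof}


\section{Reconstructible functions}
\label{sec:positive}

We treat $V$ and $L$ together.
Let $(\cl{K}, *)$ be either $(V, \vee)$ or $(L, +)$, where $+$ is addition modulo $2$.
The operation $*$ is associative and commutative, with neutral element $0$.
The members of $\cl{K}$ are the functions of the form
\begin{equation}
\label{eq:form}
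f(\{u_1, \dots, u_t\}) = b * b_{u_1} * \dots * b_{u_t} \qquad (u_1, \dots, u_t \text{ distinct}, \ t \geq 0),
\end{equation}
with constants $b, b_u \in \{0,1\}$.

\begin{lemma}
\label{lem:recognizable}
Let $g$ have arity at least $4$.
If all identification minors of $g$ belong to $\cl{K}$, then $g \in \cl{K}$.
\end{lemma}

\begin{proof}
A function $f$ belongs to $\cl{K}$ if and only if
\begin{equation}
\label{eq:test}
f(R \cup S) = f(\emptyset) * f(R) * f(S) \quad \text{for all disjoint sets $R$ and $S$.}
\end{equation}
Indeed, \eqref{eq:form} implies~\eqref{eq:test} because $b * b * b = b$.
Conversely, \eqref{eq:test} gives~\eqref{eq:form} by induction on $t$, with $b := f(\emptyset)$ and $b_u := f(\emptyset) * f(\{u\})$.

Let $N$ be the set of arguments of $g$, and let $R, S \subseteq N$ be disjoint.
Since $\card{N} \geq 4$, one of the three sets $R$, $S$, $N \setminus (R \cup S)$ contains a pair $I$.
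None of $\emptyset$, $R$, $S$, $R \cup S$ splits $I$.
So the equation in~\eqref{eq:test} holds for $g$ because it holds for $g_I$.
\end{proof}

\begin{proposition}
\label{prop:positive}
The classes $V^{(\geq 4)}$ and $L^{(\geq 4)}$ are reconstructible.
\end{proposition}

\begin{proof}
Let $f \in \cl{K}$ have arity $n \geq 4$, and let $g$ be hypomorphic to $f$.
All minors $f_I$ lie in $\cl{K}$, so $g \in \cl{K}$ by Lemma~\ref{lem:recognizable}.
Also $f(\emptyset) = g(\emptyset)$, since this value can be read from any card.
An $n$-ary member of $\cl{K}$ is determined up to equivalence by its value at $\emptyset$ and its number of essential arguments.
It remains to show that these numbers, $r$ for $f$ and $r'$ for $g$, agree.

Put $e := 1$ if $\cl{K} = V$, and $e := 2$ if $\cl{K} = L$.
In a member of $\cl{K}$, identifying two essential arguments lowers the number of essential arguments by $e$, and any other identification leaves it unchanged.
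Suppose that $r \neq r'$, say $r < r'$.
If $r' < n$, then $g$ has a card with $r'$ essential arguments and $f$ has none.
Hence $r' = n$, and every card has exactly $n - e$ essential arguments.
Since $r < n$, some card of $f$ has $r$ essential arguments, so $r = n - e \geq 2$.
But then another card of $f$ has $r - e < n - e$ essential arguments, a contradiction.
\end{proof}


\section{Reconstructibility of Post classes}
\label{sec:classification}

We can now prove the theorem of Couceiro, Lehtonen and Sch\"olzel.

\begin{theorem}[{\cite[Theorem~5.4]{CLS}}]
\label{thm:main}
The following hold for every clone $\cl{C}$ of Boolean functions.
\begin{enumerate}
\item If $\cl{C}$ is a subclone of $\Lambda$, $V$ or $L$, then $\cl{C}^{(\geq 4)}$ is reconstructible.
\item If not, then $\cl{C}$ has pairs of nonequivalent, strongly hypomorphic members of arbitrarily high arity.
In particular, there is no $n \geq 1$ for which $\cl{C}^{(\geq n)}$ is weakly reconstructible.
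\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:positive} gives (1) for the subclones of $V$ and $L$, and duality gives it for the subclones of $\Lambda$.

In case (2), $\cl{C}$ contains $SM$, $M_c W_\infty$ or $M_c U_\infty$ by Theorem~\ref{thm:Post}.
By Propositions~\ref{prop:membership} and~\ref{prop:negative} and duality, these clones contain the nonequivalent, strongly hypomorphic pairs $(s_0, s_1)$, $(w_0, w_1)$ and $(w_0^{\mathrm{d}}, w_1^{\mathrm{d}})$, respectively.
The arity is $2m + 1 = 4k + 3$, and $k \geq 1$ is arbitrary.
\end{proof}

\begin{remark}
The multiplicities of the cards were never used in Section~\ref{sec:positive}.
So in case (1) the set of cards already determines the function up to equivalence, which is the strengthening obtained in~\cite{CLSset}.
\end{remark}


\section{Further nonreconstructible Sperner systems}
\label{sec:further}

The minimal true sets of a monotone function form a Sperner system, that is, an antichain of sets.
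The reconstruction problem for Sperner systems in~\cite{CLS} is the problem for monotone functions, translated along this bijection.
It is shown there that counterexamples exist over every set with at least six elements.
This too follows from our lemmas.

\begin{proposition}[{\cite{CLS}}]
For every $n \geq 6$, there are two nonequivalent, strongly hypomorphic monotone functions of arity $n$.
\end{proposition}

\begin{proof}
Take $k = 1$ and $m = \lfloor n/2 \rfloor$.
If $n$ is even, delete $z$ from $N$.
Lemmas~\ref{lem:noniso} and~\ref{lem:hypo} remain valid, since $z$ lies in no block and is fixed by every $\tau_p$.

Let $\cl{B}$ consist of the columns and the proper subsets of transversals.
This family is invariant under every $\tau_p$ and contains no block.
For each $c$, its members are exactly the proper subsets of the blocks of $\cl{A}_c$, because a proper subset of a transversal extends to a transversal of either parity and $T_p = \{x_p\} \cup C_{p+1}$.
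Thus $\cl{A}_c \cup \cl{B}$ is the family of false sets of a monotone function $f_c$, whose maximal false sets are the blocks of $\cl{A}_c$.
Lemma~\ref{lem:noniso} gives $f_0 \not\equiv f_1$.
Lemma~\ref{lem:hypo} and Fact~\ref{fact:minor} show that $f_0$ and $f_1$ are strongly hypomorphic.
\end{proof}


\end{document}
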